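\documentclass[letterpaper,DIV=15]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Entanglement Spectra of Quantum Hall States:\\ Exact Level Counting and the Li--Haldane Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the counting conjecture of Li and Haldane for all Laughlin, Moore--Read and Read--Rezayi states: the orbital entanglement spectrum has as many levels as the conformal field theory of the edge, up to a momentum proportional to the particle number. For the bosonic states at filling $k/2$ and the fermionic states at filling $k/(k+2)$, we determine the number of levels exactly, for every system size, every cut and every sector. For $k=1$ this proves the finite-size counting conjectured by Hermanns, Chandran, Regnault and Bernevig at fillings $1/2$ and $1/3$. We also prove their upper bound at all fillings. The proofs rest on an infinite matrix product representation, which turns the counting into a question about the relative position of two subspaces of a virtual Hilbert space.
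\end{abstract}

\tableofcontents

\section{Introduction and main results}

The standard model wavefunctions of the fractional quantum Hall effect form the Read--Rezayi series~\cite{RR}. Let $\Delta(z)\coloneqq\prod_{i<j}(z_i-z_j)$, and fix $k,p\in\mathbb N$ and $M\in\mathbb N_0$. In the form found in~\cite{CGT}, the polynomial part of the state of $N=kp$ particles is
\begin{equation}\label{eq:RR}
\Psi(z)=\Delta(z)^M\,\Theta(z),\qquad \Theta(z)\coloneqq\sum_{(S_1,\dots,S_k)}\ \prod_{a=1}^k\Delta(z_{S_a})^2 ,
\end{equation}
where the sum runs over the ordered decompositions of $\{1,\dots,N\}$ into $k$ sets of size $p$. It describes bosons ($M$ even) or fermions ($M$ odd) at filling $k/(kM+2)$. The case $k=1$ is Laughlin's state~\cite{Lau} with exponent $q=M+2$, and $k=2$ is the Moore--Read state~\cite{MR}.

Li and Haldane~\cite{LH} discovered numerically that the reduced density matrix of such a state on a hemisphere of orbitals has a very small rank. They conjectured that, in the thermodynamic limit, the number of its non-zero eigenvalues at each momentum equals the number of edge excitations predicted by conformal field theory (CFT). This has become a routine test for topological order. Chandran, Hermanns, Regnault and Bernevig~\cite{CHRB} proved that the edge count is an upper bound. They noted that saturation can be shown for Laughlin states and argued for it on physical grounds otherwise. Field-theoretic explanations were given in~\cite{QKL,DRR,ZM}. At finite size the counting departs from that of the edge. Hermanns, Chandran, Regnault and Bernevig~\cite{HCRB} conjectured its form for Laughlin states and left the non-abelian states as an open problem.

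Our starting point is the work of Schraven and Warzel~\cite{SW}. They made the infinite matrix product (iMPS) representation of~\cite{ZM,ERB} rigorous for Laughlin states, and derived factorization and dominance properties from momentum conservation in the virtual Hilbert space. With these they estimated the largest entanglement eigenvalue on a thin cylinder, leaving the Li--Haldane conjecture aside. We use the same structure to count all the eigenvalues, with no small parameter.

\subsection{Orbital cuts and the Li--Haldane conjecture}

The polynomial $\Psi$ has degree $N_\phi\coloneqq 2(p-1)+M(N-1)$ in each variable. We write $\psi(j_1,\dots,j_N)$ for its coefficient at $z_1^{j_1}\cdots z_N^{j_N}$. A cut at $l\in\{0,\dots,N_\phi+1\}$ splits the orbitals into
$$A=\{0,\dots,l-1\},\qquad B=\{l,\dots,N_\phi\},\qquad l_A\coloneqq|A|,\quad l_B\coloneqq|B| .$$
Throughout, $n$ and $m=N-n$ are the particle numbers in $A$ and $B$. The momentum of $n$ particles is at least $\rho(n)+M\binom n2$, where
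$$\rho(n)\coloneqq\min_{n_1+\dots+n_k=n}\ \sum_{a=1}^k n_a(n_a-1)=\sum_{i=1}^n2\Big\lfloor\frac{i-1}k\Big\rfloor .$$

\begin{defn}
For $d\in\mathbb N_0$, the \emph{level count} $R(l,n,d)$ is the rank of the matrix $\psi(\mathbf i,\mathbf j)$ whose rows are the $\mathbf i\in A^n$ with $i_1+\dots+i_n=\rho(n)+M\binom n2+d$ and whose columns are the $\mathbf j\in B^m$.
\end{defn}

Passing to normalized occupation states on the sphere, the plane or the cylinder only rescales rows and columns and removes repetitions. In each of these geometries, $R(l,n,d)$ is therefore the number of non-zero eigenvalues of the reduced density matrix of $A$ with particle number $n$ and excess momentum $d$.

Let $(t)_j\coloneqq\prod_{i=1}^j(1-t^i)$. For $\mathbf n\in\mathbb Z^k$ with sum $n$, put $\varepsilon(\mathbf n)\coloneqq\sum_a n_a(n_a-1)-\rho(n)$. The \emph{edge count} $\chi(n,d)$ is given by the character of a chiral boson times a $\mathbb Z_k$ parafermion~\cite{LP,SF,AKS},
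\begin{equation}\label{eq:edge}
\sum_{d\ge0}\chi(n,d)\,t^d=\frac1{(t)_\infty}\sum_{\substack{n_1\ge\dots\ge n_k\\ n_1+\dots+n_k=n}}\frac{t^{\varepsilon(\mathbf n)}}{(t)_{n_1-n_2}\cdots(t)_{n_{k-1}-n_k}} ,
\end{equation}
where the $n_a$ range over $\mathbb Z$. It depends only on $\pm n$ modulo $k$, so $\chi(n,d)=\chi(m,d)$. For $k=1$ it counts the partitions of $d$. For $k=2$ it starts with $1,1,3,5,10,16$ ($n$ even) or $1,2,4,7,13,21$ ($n$ odd).

Our results are expressed through the effective lengths
$$L_A\coloneqq l_A-\lceil M/2\rceil(n-1),\qquad L_B\coloneqq l_B-\lceil M/2\rceil(m-1).$$

\begin{theorem}\label{thm:LH}
Suppose that
$$d_*\coloneqq\min\big\{\lfloor n/k\rfloor,\ \lfloor m/k\rfloor,\ L_A-\lceil n/k\rceil,\ L_B-\lceil m/k\rceil\big\}\ge0 ,$$
and let $0\le d\le d_*$. If both $k\ge2$ and $M\ge3$, assume also that $d\le1+\min\{L_A-2\lceil n/k\rceil,\,L_B-2\lceil m/k\rceil\}$. Then
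$$R(l,n,d)=\chi(n,d).$$
Moreover, $R(l,n,d_*+1)<\chi(n,d_*+1)$ for all $k$ and $M$.
\end{theorem}

The proof is given in Subsection~\ref{sec:LH}.

\begin{rem}
The thermodynamic limit in the Li--Haldane conjecture is $N\to\infty$, with $n/N$ and $l/N_\phi$ tending to a common value $\alpha\in(0,1)$, cf.~\cite[Sec.~III]{CHRB}. Then $L_A=(2/k+\lfloor M/2\rfloor)\,n+o(N)$, and likewise for $B$. Hence Theorem~\ref{thm:LH} gives the edge count for all $d\le\min\{\alpha,1-\alpha\}N/k-o(N)$, for every $k$ and $M$. This proves the conjecture, and the range is optimal.
\end{rem}

\subsection{Exact counting at finite size}

The finite-size counterpart of~\eqref{eq:edge} is built from the Gaussian binomials $\binom ab_t=(t)_a/((t)_b(t)_{a-b})$. For $L\in\mathbb Z$ we set
\begin{equation}\label{eq:finite}
\sum_{d\ge0}\chi_L(n,d)\,t^d\coloneqq\sum_{\substack{L\ge n_1\ge\dots\ge n_k\ge0\\ n_1+\dots+n_k=n}}t^{\varepsilon(\mathbf n)}\binom L{n_1}_{\!t}\binom{n_1}{n_2}_{\!t}\cdots\binom{n_{k-1}}{n_k}_{\!t}.
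\end{equation}
Such polynomials are familiar from the Rogers--Ramanujan--Gordon identities~\cite{And,ScW}. At $t=1$ the sum counts chains of $k$ nested subsets of $\{1,\dots,L\}$ of total size $n$. Thus, for $L\geq0$,
\begin{equation}\label{eq:total}
\sum_d\chi_L(n,d)=C(L,n)\coloneqq\big|\{\nu\in\{0,\dots,k\}^L:\ \nu_1+\dots+\nu_L=n\}\big| .
\end{equation}

\begin{theorem}\label{thm:exact}
For all $k,p,M$, every cut $l$ and every sector $(n,d)$,
\begin{equation}\label{eq:main}
R(l,n,d)\le\min\big\{\chi_{L_A}(n,d),\ \chi_{L_B}(m,d)\big\}.
\end{equation}
Equality holds in each of the following cases:
\begin{enumerate}
\item $M=0$;
\item $M=1$;
\item $k=1$ and $\min\{l_A,l_B\}\le N-1$.
\end{enumerate}
For $M=0$, the Schmidt rank of $\Psi$ across the cut equals $(k+1)^{\min\{l_A,l_B\}}$.
\end{theorem}

The bound is proved in Subsection~\ref{sec:key}, and the three cases in Subsections~\ref{sec:bos}--\ref{sec:pole}.

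\begin{rem}
For $k=1$, the right side of~\eqref{eq:main} is the expression in~\cite[Eqs.~(1), (2)]{HCRB}. It was conjectured there to be an upper bound for all $q$, and to give the entire spectrum for $q=2,3$ and when $B$ is large. Theorem~\ref{thm:exact} proves these three statements.

The state studied in~\cite{LH} has $k=2$, $M=1$ and $N=16$. For $l=15$ and $n=8$ the theorem gives $C(8,8)=1107$ levels, with multiplicities $1,1,3,5,10,14,22,\dots$
\end{rem}

In the iMPS representation, $R$ is the rank of the scalar product between two subspaces, one generated by the orbitals in $A$ and one by those in $B$. For $M=0$ the dimension of each subspace is known from the work of Feigin and Feigin~\cite{FF} on fusion products and of Ait El Manssour and Pogudin~\cite{AP} on arc spaces. We extend it to a bound for all $M$. The main task is then to show that the pairing has maximal rank. For $M=0$, one subspace turns out to contain the other. For $M=1$, we instead evaluate the pairing on clusters of $k+1$ particles, which makes it triangular in the dominance order.

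\subsection{Outlook}

For $M\ge2$ we do not determine all the sectors in which~\eqref{eq:main} is saturated. For Laughlin states with $q\ge4$, the numerics of~\cite{HCRB} indicate that most sectors are, but not all. Our results concern the number of levels of the model states. They do not give the positions of the levels, nor do they address the second conjecture of~\cite{LH}, that Coulomb ground states have an entanglement gap.

\section{Infinite MPS representation}

Partitions are written in decreasing order, as in~\cite{Mac}, and $\kappa'$ is the conjugate of $\kappa$. We denote by $\Lambda$ the ring of symmetric functions, and by $\Lambda_n=\Lambda/(\mathsf e_r:r>n)$ that of symmetric polynomials in $n$ variables. The power sums and the elementary, complete, monomial and Schur functions are $\mathsf p_r,\mathsf e_r,\mathsf h_r,\mathsf m_\kappa,\mathsf s_\kappa$.

\subsection{Virtual Hilbert space and vertex operators}

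Let $[a_r,a_s^*]=r\delta_{r,s}$ for $r,s\in\mathbb N$. Let $\mathcal G$ be the pre-Hilbert space generated by the $a_r^*$ from orthonormal vacua $|n\rangle$, $n\in\mathbb Z$. The charge $\hat n|n\rangle=n|n\rangle$ and the shift $T|n\rangle=|n+1\rangle$ commute with the oscillators. For variables $x=(x_1,\dots,x_s)$, put
$$\varphi(x)\coloneqq\sum_{r\ge1}\frac{\mathsf p_r(x)}r\,a_r^*,\qquad\widetilde\varphi(x)\coloneqq\sum_{r\ge1}\frac{\mathsf p_r(1/x)}r\,a_r .$$
For $q\in\mathbb N_0$, the vertex operator $\Gamma_q(z)\coloneqq e^{\sqrt q\varphi(z)}e^{-\sqrt q\widetilde\varphi(z)}\,Tz^{q\hat n}$ is a formal Laurent series whose coefficients are operators on $\mathcal G$. The exchange relation of the two exponentials~\cite[Sec.~2.2]{SW} yields, coefficient by coefficient,
\begin{equation}\label{eq:normal}
\Gamma_q(x_1)\cdots\Gamma_q(x_s)=\Delta(x)^q\,e^{\sqrt q\varphi(x)}e^{-\sqrt q\widetilde\varphi(x)}\,T^s(x_1\cdots x_s)^{q\hat n}.
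\end{equation}

Our virtual space is $\mathcal G^{\otimes k}\otimes\mathcal G$. With a superscript $(a)$ marking the $a$th tensor factor, we define
$$E(z)=\sum_jE_jz^j\coloneqq\sum_{a=1}^k\Gamma_2^{(a)}(z),\qquad V(z)=\sum_jV_jz^j\coloneqq E(z)\otimes\Gamma_M(z).$$
The $V_j$ are well defined, since each vertex operator produces only finitely many negative powers of $z$ on a given vector. Let $\Omega\coloneqq|0\rangle^{\otimes k}\otimes|0\rangle$ and $\Omega'\coloneqq|p\rangle^{\otimes k}\otimes|N\rangle$. Then~\eqref{eq:normal} gives the iMPS representation
\begin{equation}\label{eq:iMPS}
\psi(j_1,\dots,j_N)=\langle\Omega',V_{j_1}\cdots V_{j_N}\Omega\rangle .
\end{equation}
It also gives generating functions for the two halves of this product:
\begin{align}
V(x_1)\cdots V(x_n)\,\Omega&=\Delta(x)^M\,\mathcal X(x)\otimes e^{\sqrt M\varphi(x)}|n\rangle,\label{eq:left}\\
\sum_{\mathbf j\in\mathbb Z^m}w^{\mathbf j}\,V^*_{N_\phi-j_1}\cdots V^*_{N_\phi-j_m}\Omega'&=\pm\Delta(w)^M\,\mathcal Y(w)\otimes e^{-\sqrt M\varphi(w)}|N-m\rangle.\label{eq:right}
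\end{align}
Here
$$\mathcal X(x)\coloneqq\sum_S\bigotimes_{a=1}^k\Delta(x_{S_a})^2e^{\sqrt2\varphi(x_{S_a})}\big||S_a|\big\rangle,\qquad
\mathcal Y(w)\coloneqq\sum_S\bigotimes_{a=1}^k\Delta(w_{S_a})^2e^{-\sqrt2\varphi(w_{S_a})}\big|p-|S_a|\big\rangle,$$
and $S=(S_1,\dots,S_k)$ runs over the ordered decompositions of the variables into $k$ possibly empty sets.

\subsection{Boundary spaces}

\begin{defn}
For $l\in\mathbb N_0\cup\{\infty\}$, let $\Pi_l$ delete all monomials which have an exponent $\ge l$. The \emph{boundary space} $\cA_l(n,d)$ is the span of the coefficients of~\eqref{eq:left} at the monomials of degree $\rho(n)+M\binom n2+d$ which survive $\Pi_l$. The space $\cB_l(m,d)$ is obtained in the same way from~\eqref{eq:right}, with $m$ in place of $n$.
\end{defn}

Both families increase with $l$. To describe their dimensions, let $\cF_n\subseteq\Lambda_n$ be the ideal spanned by the polynomials
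\begin{equation}\label{eq:layered}
\sum_{S:\,|S_a|=n_a}\ \prod_{a=1}^k\Delta(x_{S_a})^2f_a(x_{S_a}),\qquad n_1+\dots+n_k=n,\quad f_a\in\Lambda_{n_a}\text{ homogeneous}.
\end{equation}
We write $\cF_n(d)$ for its component of degree $\rho(n)+d$.

\begin{lemma}\label{lem:pairing}
\begin{enumerate}
\item $R(l,n,d)$ is the rank of the scalar product restricted to $\cB_{l_B}(m,d)\times\cA_{l_A}(n,d)$. It is unchanged when $(l_A,n)$ and $(l_B,m)$ are exchanged.
\item $\dim\cA_l(n,d)=\dim\cB_l(n,d)=\dim\Pi_l\big(\Delta^M\cF_n(d)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.~The numbers $\lambda_i=2\lfloor(i-1)/k\rfloor+M(i-1)$ satisfy $\lambda_i+\lambda_{N+1-i}=N_\phi$, and their sum is the total degree of $\Psi$. Suppose that $n$ exponents of a monomial of $\Psi$ sum to $\lambda_1+\dots+\lambda_n+d$. Then the other $m$ exponents, after the reflection $j\mapsto N_\phi-j$, sum to $\lambda_1+\dots+\lambda_m+d$. By~\eqref{eq:iMPS}, the matrix defining $R$ therefore consists, up to signs and zero columns, of the scalar products between spanning families of the two spaces. The symmetry follows from $(z_1\cdots z_N)^{N_\phi}\Psi(1/z)=\pm\Psi(z)$.

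2.~The span of the coefficients of a vector-valued polynomial has the same dimension as the space of its scalar components. The components of $e^{c\varphi(x)}|n\rangle$ are symmetric polynomials. They include $1$, and they exhaust the symmetric polynomials if $c\ne0$. So the components of~\eqref{eq:left} form the space $\Delta^M\cF_n$, and likewise for~\eqref{eq:right}. It remains to select one degree and apply $\Pi_l$.
\end{proof}

\section{Dimension of the boundary spaces}

\subsection{Truncation and Jack polynomials}

For real $\beta\ge0$, let $\langle f,g\rangle_\beta\coloneqq\int f\,\overline g\,|\Delta|^{2\beta}$, where the integral is over the torus $|x_1|=\dots=|x_n|=1$. Let $P_\kappa=P_\kappa^{(1/\beta)}$ be the Jack polynomials, with $P_\kappa=\mathsf m_\kappa$ for $\beta=0$. We use two known facts.
\begin{itemize}
\item \cite[VI.10]{Mac}. The $P_\kappa$ are orthogonal for $\langle\cdot,\cdot\rangle_\beta$, and $P_\kappa-\mathsf m_\kappa$ is a combination of $\mathsf m_\mu$ with $\mu<\kappa$ in dominance order. Through $P_{\kappa+(1,\dots,1)}=\mathsf e_nP_\kappa$, both properties extend to all weakly decreasing $\kappa\in\mathbb Z^n$.
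\item \cite{KS}. Let $\beta>0$ and $\delta=(n-1,\dots,1,0)$. For every partition $\kappa$ with at most $n$ parts, there is a symmetric polynomial with top homogeneous part $P_\kappa$ which vanishes at $\mu+\beta\delta$ for all partitions $\mu\not\supseteq\kappa$ with at most $n$ parts.
\end{itemize}

For $n\ge1$ we set $I_L^\beta\coloneqq\spa\{P_\kappa:\kappa_1\ge L\}\subseteq\Lambda_n$. Let $u_\beta(L,n,d)$ be the dimension of the image of $\cF_n(d)$ in $\Lambda_n/I_L^\beta$. For $n=0$ and $L\ge0$ we put $I^\beta_L=0$, so that $u_\beta(L,0,d)=\chi_L(0,d)=\delta_{d,0}$.

\begin{lemma}\label{lem:kernel}
Let $\beta=\lceil M/2\rceil$ and $L=l-\beta(n-1)$. The map $f\mapsto\Pi_l(\Delta^Mf)$ on $\Lambda_n$ has kernel $I_L^\beta$. In particular,
$$\dim\cA_l(n,d)=\dim\cB_l(n,d)=u_\beta(L,n,d).$$
\end{lemma}

\begin{proof}
We may assume $n\geq1$. We have $\Pi_l(\Delta^Mf)=0$ if and only if $\int\Delta^Mf\,\overline G=0$ for all Laurent polynomials $G$ which have the symmetry of $\Delta^M$ and all exponents below $l$. These are
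$$G=\mathsf e_n^{\beta(n-1)}g\quad(M\text{ even}),\qquad G=\Delta\,\mathsf e_n^{(\beta-1)(n-1)}g\quad(M\text{ odd}),$$
where $g$ is any symmetric Laurent polynomial with exponents below $L$. On the torus $\Delta^2=\pm\mathsf e_n^{n-1}|\Delta|^2$, so the integral equals $\pm\langle f,g\rangle_\beta$. The admissible $g$ form the span of the $P_\kappa$ with $\kappa\in\mathbb Z^n$ and $\kappa_1<L$. Orthogonality gives the claim.
\end{proof}

\subsection{Key estimate}\label{sec:key}

Twice we will degenerate a finite set of points, a standard device known for instance from~\cite{GP}. Let $Z\subset\mathbb C^s$ be a finite set, no two points of which differ by a permutation. Let $\gr Z\subseteq\Lambda_s$ be the span of the top homogeneous parts of the symmetric polynomials vanishing on $Z$. This is an ideal, and $\Lambda_s/\gr Z$ is the associated graded ring of the ring of functions on $Z$. Hence
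\begin{equation}\label{eq:gr}
\dim\Lambda_s/\gr Z=|Z| .
\end{equation}

\begin{prop}\label{prop:key}
For every $\beta\ge0$:
\begin{enumerate}
\item $u_\beta(L,n,d)\le\chi_L(n,d)$, with equality if $\beta=0$ or $k=1$.
\item $u_\beta(L,n,d)=\dim\cF_n(d)$ if $d\le L-2\lceil n/k\rceil+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $n,L\ge1$, since the other cases are trivial.

\emph{Step 1: $u_0\ge\chi_L$.} The monomials used here are those of~\cite{AP}, arranged by Andrews' Durfee dissection~\cite{And}. Choose $L=n_0\ge n_1\ge\dots\ge n_k\ge0$ with $n_1+\dots+n_k=n$. For each $a$, choose a partition $\kappa^a$ with $n_a$ entries in $[0,n_{a-1}-n_a]$. Let $f$ be the polynomial~\eqref{eq:layered} with $f_a=\mathsf s_{\kappa^a}$. By~\eqref{eq:finite}, exactly $\chi_L(n,d)$ of these choices give degree $\rho(n)+d$.

Define the weight of a monomial as the sum of the squares of its exponents. The polynomial $\Delta^2\mathsf s_\kappa$ is the product of the alternants with exponents $\kappa+\delta$ and $\delta$. By the rearrangement inequality, the least weight arises exactly when these two strictly decreasing sequences are added in opposite orders. All such terms have the same sign. So the part of least weight of $f$ is a non-zero multiple of $\mathsf m_\mu$, where $\mu$ concatenates the blocks $(\kappa^a_i+n_a-1)_{i\le n_a}$.

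Block $a$ has its entries in $[n_a-1,n_{a-1}-1]$. Thus $\mu$ is weakly decreasing, $\mu_1<L$, and $n_1=\max\{i:\mu_i\ge i-1\}$. Removing the first block and repeating, we recover all the chosen data from $\mu$. The polynomials $\Pi_Lf$ hence have distinct parts of least weight, and are linearly independent.

\emph{Step 2: $\sum_du_\beta(L,n,d)\le C(L,n)$ for $\beta>0$.} The quotient $\Lambda_n/I^\beta_L$ has a basis labeled by the partitions $\mu$ with $n$ entries in $[0,L-1]$. Let $Z$ consist of the points $\mu+\beta\delta$ for those such $\mu$ which have $k+1$ equal entries. Then $|Z|=\dim\Lambda_n/I_L^\beta-C(L,n)$. By~\eqref{eq:gr}, it suffices to show that $I_L^\beta+\cF_n\subseteq\gr Z$. The inclusion of $I_L^\beta$ follows from the result of~\cite{KS} quoted above.

For $\cF_n$, we deform~\eqref{eq:layered} so that it obeys a wheel condition in the sense of~\cite{FJMM}:
$$\widetilde f\coloneqq\sum_{S:\,|S_a|=n_a}\ \prod_a\Big(f_a(x_{S_a})\prod_{\substack{i<j\\ i,j\in S_a}}\big((x_i-x_j)^2-\beta^2\big)\Big)\prod_{a<b}\ \prod_{i\in S_a,\,j\in S_b}\frac{x_i-x_j-\beta}{x_i-x_j}.$$
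Since $\Delta\widetilde f$ is an antisymmetric polynomial, $\widetilde f$ is a symmetric polynomial. It equals~\eqref{eq:layered} up to terms of lower degree. A point of $Z$ has distinct coordinates, and $k+1$ of them form a progression $c,c+\beta,\dots,c+k\beta$. A summand of $\widetilde f$ vanishes at this point unless the index $a$ of the set $S_a$ increases strictly along the progression. This is impossible with $k$ sets. So $\widetilde f$ vanishes on $Z$.

\emph{Step 3: comparison in each degree.} The number $u_\beta(L,n,d)$ is the rank of $\langle\cdot,\cdot\rangle_\beta$ between $\cF_n(d)$ and the symmetric polynomials with exponents below $L$. The minors of this finite matrix are continuous in $\beta\ge0$ and analytic in $\beta>0$. Therefore $\overline u(d)\coloneqq\max_{\beta\ge0}u_\beta(L,n,d)$ is attained for all $\beta>0$ outside a countable set. Some $\beta>0$ thus attains it for all $d$ at once, and Step~2 gives $\sum_d\overline u(d)\le C(L,n)$. Step~1 gives $\overline u(d)\ge u_0(L,n,d)\ge\chi_L(n,d)$. By~\eqref{eq:total}, these three numbers are equal.

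\emph{Step 4: positivity.} If $k=1$, the symmetric polynomials $g$ of degree $d$ with exponents at most $L-n$ form a space of dimension $\chi_L(n,d)$. For $g\neq0$ we have $\Delta^2g\notin I_L^\beta$, because
$$\langle\Delta^2g,\mathsf e_n^{n-1}g\rangle_\beta=\pm\langle g,g\rangle_{\beta+1}\ne0 .$$
This completes the first item.

For the second, note that each monomial of $f\in\cF_n(d)$ has degree at least $\rho(n-1)$ in any $n-1$ of the variables. Its exponents are thus at most $\rho(n)-\rho(n-1)+d=2\lceil n/k\rceil-2+d<L$. If also $f\in I_L^\beta$, then $\langle f,f\rangle_\beta=0$ and $f=0$.
\end{proof}

The bound~\eqref{eq:main} follows from Lemmas~\ref{lem:pairing} and~\ref{lem:kernel} and Proposition~\ref{prop:key}.

\subsection{Comparison with the edge count}

\begin{lemma}\label{lem:window}
Let $D\coloneqq\min\{\lfloor n/k\rfloor,L-\lceil n/k\rceil\}\ge0$. Then $\chi_L(n,d)=\chi(n,d)$ for $d\le D$, and $\chi_L(n,D+1)<\chi(n,D+1)$. Moreover, $\dim\cF_n(d)=\chi(n,d)$ for $d\le\lfloor n/k\rfloor$.
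\end{lemma}

\begin{proof}
The term $\mathbf n$ of~\eqref{eq:finite} is the term $\mathbf n$ of~\eqref{eq:edge} multiplied by
$$\pi_{\mathbf n}=\prod_{j=L-n_1+1}^L(1-t^j)\prod_{j>n_k}(1-t^j),$$
where we set $\pi_{\mathbf n}=0$ if $n_k<0$ or $n_1>L$. In all cases, the two terms differ by $O(t^{\varepsilon(\mathbf n)+\min\{n_k,L-n_1\}+1})$.

For $s=\lfloor n/k\rfloor$ and for $s=\lceil n/k\rceil-1$, we have $\varepsilon(\mathbf n)=\sum_a(n_a-s)(n_a-s-1)$, a sum of non-negative even integers. Keeping one summand gives
$$\varepsilon(\mathbf n)\ge2(\lfloor n/k\rfloor-n_k),\qquad\varepsilon(\mathbf n)\ge2(n_1-\lceil n/k\rceil).$$
Thus the terms with $\varepsilon(\mathbf n)>0$ differ by $O(t^{D+2})$. The only term with $\varepsilon(\mathbf n)=0$ has $n_1=\lceil n/k\rceil$ and $n_k=\lfloor n/k\rfloor$. For it, $\pi_{\mathbf n}=1-ct^{D+1}+O(t^{D+2})$ with $c\in\{1,2\}$. This proves the first two claims. The last one follows from Proposition~\ref{prop:key} with $\beta=0$ and $L$ large.
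\end{proof}

\section{Implications for the entanglement spectrum}

\subsection{Proof of the exact counting for bosons}\label{sec:bos}

For $M=0$ the last tensor factor only records the charge, and we identify $V_j$ with $E_j$. Let $J_0\coloneqq2\sum_a\hat n^{(a)}$ and $J_r\coloneqq\sqrt2\sum_aa_r^{(a)}$ for $r\ge1$. By the Frenkel--Kac construction~\cite{FK}, the modes of $\Gamma_2$ and their adjoints generate $\widehat{\mathfrak{sl}}_2$ at level one. Summing over the $k$ factors, we obtain for $r\ge0$ and $j\ge i$
\begin{equation}\label{eq:FK}
[E_i,E_j]=0,\qquad[J_r,E_i]=2E_{i-r},\qquad[E_j^*,E_i]=-J_{j-i}+k(j+1)\delta_{i,j}.
\end{equation}

\begin{lemma}\label{lem:nested}
Let $M=0$, $l\ge p$ and $l+l'\le2p$. Then $\cB_{l'}(m,d)\subseteq\cA_l(n,d)$.
\end{lemma}

\begin{proof}
Let $\cA\coloneqq\mathbb C[E_0,\dots,E_{l-1}]\,\Omega$. For $r\geq0$, the operators $J_r$, $E_r^*$ and $E_{-r-1}$ annihilate $\Omega$. By~\eqref{eq:FK}, $\cA$ is invariant under all $J_r$, and therefore under all $E_j^*$ with $j\ge l-1$.

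Next we show that $\Omega'\in\cA$, by the mechanism behind the factorization property in~\cite{SW}. In $N$ variables, the part of $\mathcal X(x)$ of the lowest degree $\rho(N)=N(p-1)$ is $\Theta(x)|p\rangle^{\otimes k}$. So $E_{p-1}^N\Omega=c\,\Omega'$, where $c$ is the coefficient of $(x_1\cdots x_N)^{p-1}$ in $\Theta$. This coefficient equals $\pm\sum_S\int\prod_a|\Delta(x_{S_a})|^2\ne0$.

The space $\cB_{l'}(m,d)$ is generated from $\Omega'$ by operators $E_j^*$ with $j\ge2p-1-l'\ge l-1$. Hence it lies in $\cA$. By~\eqref{eq:FK}, each $E_j^*$ removes one factor $E$ and lowers the sum of the indices by $j$. As in Lemma~\ref{lem:pairing}, we arrive in the component $(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}, case 1]
Since $l_A+l_B=2p-1$, we may assume by symmetry that $l_A\ge p$. Then $\cB_{l_B}(m,d)\subseteq\cA_{l_A}(n,d)$. The scalar product is positive definite, so $R(l,n,d)=\dim\cB_{l_B}(m,d)=\chi_{l_B}(m,d)$. This is equality in~\eqref{eq:main}. As $kl_B\le N$, the sum over all sectors is $\sum_mC(l_B,m)=(k+1)^{l_B}$.
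\end{proof}

\subsection{Proof of the exact counting for fermions}\label{sec:fer}

For $M=1$ we have $L_A+L_B=2p$. Everything will follow from the balanced case $L_A=L_B=p$.

\begin{prop}\label{prop:critical}
Let $M=1$, $0\le n\le N$ and $l=p+n-1$. Then $\sum_dR(l,n,d)\ge C(p,n)$.
\end{prop}

If $p=1$, then $\Psi$ is a multiple of $\Delta$ and the claim is clear. We assume $p\ge2$ and prepare the proof in three steps. The letter $c$ stands for non-zero constants depending only on $k$ and $p$.

\subsubsection{A generating kernel}

Let $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_m)$ have entries in the open unit disk, and put $Q_X(z)\coloneqq\prod_i(1-X_iz)$. With all contours on the unit circle,
\begin{multline*}
\sum_{\mathbf a\in\mathbb N_0^n,\ \mathbf b\in\mathbb N_0^m}\psi(l-1-a_1,\dots,l-1-a_n,l+b_1,\dots,l+b_m)\,X^{\mathbf a}Y^{\mathbf b}\\
=\oint\Psi(z)\prod_{i=1}^n\frac1{1-X_iz_i}\prod_{j=1}^m\frac1{z_{n+j}-Y_j}\prod_{s=1}^N\frac{dz_s}{2\pi\mathrm i\,z_s^l}.
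\end{multline*}
Since $\Psi$ is antisymmetric, we may antisymmetrize the fractions in $z$. By Cauchy's determinant formula, the result is $\pm\Delta(X)\Delta(Y)K(X,Y)/N!$, where
\begin{equation}\label{eq:K}
K(X,Y)\coloneqq\prod_jQ_X(Y_j)\oint\Delta(z)^2\,\Theta(z)\prod_{s=1}^N\frac{dz_s}{2\pi\mathrm i\;z_s^{N+p-1}\,Q_X(z_s)\,Q_Y(1/z_s)} .
\end{equation}
Therefore $\sum_dR(l,n,d)$ is the rank of $K$ as a tensor in $\Lambda_n\otimes\Lambda_m$.

Formula~\eqref{eq:K} makes sense for any number of variables $Y_j$, and is unchanged by adding a variable equal to zero. Rescaling $z$ shows that each of its terms has the same degree in $X$ and in $Y$. In every degree, it hence defines a lift of $K$ to $\Lambda_n\otimes\Lambda$.

Let $\xi=(\xi_1,\dots,\xi_{p-1})$, and let $\theta:\Lambda\to\Lambda_{p-1}$ evaluate a symmetric function on the list in which each $\xi_i$ appears $k+1$ times. Applying $\theta$ to the lift, we obtain
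\begin{equation}\label{eq:F}
F(X,\xi)=\prod_iQ_X(\xi_i)^{k+1}\oint\Delta(z)^2\,\Theta(z)\prod_{s=1}^N\frac{dz_s}{2\pi\mathrm i\;Q_X(z_s)\,z_s^k\prod_i(z_s-\xi_i)^{k+1}} .
\end{equation}
We expand this as $F=\sum_{\kappa_1\le n}(-1)^{|\kappa|}\,\mathsf s_{\kappa'}(X)F_\kappa(\xi)$, where $F_\kappa\in\Lambda_{p-1}$ is homogeneous of degree $|\kappa|$.

\subsubsection{Triangularity}

\begin{lemma}\label{lem:triangular}
Let $\gamma_i\coloneqq(k+1)(p-i)+1$. If $\kappa$ has at most $p-1$ parts and $\kappa_1\le n$, then
$$F_\kappa\in c\prod_{i=1}^{p-1}\binom{\kappa_i-\gamma_i}k\ \mathsf s_\kappa+\spa\{\mathsf s_\mu:\mu<\kappa\}.$$
\end{lemma}

\begin{proof}
We take the $\xi_i$ non-zero, with small ratios $\tau_i=\xi_{i+1}/\xi_i$, $1\le i\le p-2$. By $O(\tau)$ we mean a holomorphic function which vanishes at $\tau=0$.

\emph{Distribution of the residues.} We contract each contour in~\eqref{eq:F} to small circles around the $p$ poles $\xi_1,\dots,\xi_{p-1},0$. Suppose that $r\ge k+1$ variables encircle the same pole. The poles have order at most $k+1$, so the integral only involves Taylor coefficients of $\Delta^2\Theta$ of degree at most $rk$ in these variables. But $\Theta$ vanishes when $k+1$ variables coincide. Thus $\Delta^2\Theta$ vanishes to order greater than $r(r-1)\ge rk$, and the contribution is zero. Since $N=kp$, exactly $k$ variables encircle each pole. By symmetry, all such assignments contribute equally.

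At the pole $0$, the factor $\Delta^2\prod z_s^{-k}$ in $k$ variables acts as $\pm k!$ times evaluation at zero. At the pole $\xi_i$ we substitute $z_{ia}=\xi_i(1+v_{ia})$ for $1\le a\le k$. This yields
\begin{equation}\label{eq:res}
F=c\,\Res_{v=0}\ G\ \prod_{i=1}^{p-1}\frac{\Delta(v_{i1},\dots,v_{ik})^2}{\prod_av_{ia}^{k+1}}\cdot\frac{Q_X(\xi_i)^{k+1}}{\prod_aQ_X(z_{ia})},
\end{equation}
where
$$G=\Theta\big((z_{ia}),0,\dots,0\big)\prod_i\Big(\xi_i^{-k(k+2)}\prod_az_{ia}^k\Big)\prod_{i<j}\frac{\prod_{a,b}(z_{ia}-z_{jb})^2}{\prod_a(z_{ia}-\xi_j)^{k+1}(z_{ja}-\xi_i)^{k+1}} .$$

\emph{The leading term of $G$.} Each monomial in a summand of $\Theta$ has degree at least $\rho(kj)=kj(j-1)$ in any $kj$ of the variables. Equality requires every set $S_a$ to contain exactly $j$ of them. We apply this to the variables at the $j$ smallest poles, including $0$, for each $j$. The leading contributions come from the summands in which every $S_a$ has one variable at each pole, and they all have the same sign. Hence
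$$\Theta\big((z_{ia}),0,\dots,0\big)=c\prod_{i,a}z_{ia}^{2(p-i)}\,(1+O(\tau)).$$
In the leading term of $G$, the exponent of $z_{ia}$ is therefore $2(p-i)+k+(k-1)(p-1-i)=\gamma_i$. The remaining exponent of $\xi_i$ is $-k(k+2)-k(k+1)(p-1-i)=-k\gamma_i$. So $G$ is a holomorphic function of $(\tau,v)$ near zero, and
\begin{equation}\label{eq:G}
G=c\prod_{i,a}(1+v_{ia})^{\gamma_i}+O(\tau).
\end{equation}

\emph{The local residue.} Let $\zeta=e^{2\pi\mathrm i/(k+1)}$, and let $[\eta^k]$ extract the coefficient of $\eta^k$. We claim that for every symmetric power series $g$ in $k$ variables,
\begin{equation}\label{eq:local}
\Res_{v=0}\frac{\Delta(v)^2g(v)}{\prod_av_a^{k+1}}=c\,[\eta^k]\,g(\zeta\eta,\zeta^2\eta,\dots,\zeta^k\eta).
\end{equation}
It is enough to check this for $g=\mathsf s_\lambda$ with $|\lambda|=k$. If $\lambda_1\ge2$, every monomial of $\Delta\,\mathsf s_\lambda$ has an exponent above $k$, and the left side vanishes. On the right side, $\sum_r\mathsf h_ru^r=(1-\eta u)/(1-\eta^{k+1}u^{k+1})$, so $\mathsf h_2=\dots=\mathsf h_k=0$. The first row of the Jacobi--Trudi determinant for $\mathsf s_\lambda$ then vanishes. In the remaining case $g=\mathsf e_k$, the residue is $\pm k!$ and the coefficient is $(-1)^k$. This proves~\eqref{eq:local}.

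\emph{Conclusion.} For a power series $\phi$ in one variable, $\prod_{a=0}^k\phi(\zeta^a\eta)$ is invariant under $\eta\mapsto\zeta\eta$. It hence equals $\phi(0)^{k+1}$ modulo $\eta^{k+1}$. At $v_{ia}=\zeta^a\eta_i$ we obtain, modulo $\eta_i^{k+1}$,
$$\frac{Q_X(\xi_i)^{k+1}}{\prod_aQ_X(z_{ia})}\equiv Q_X\big(\xi_i(1+\eta_i)\big),\qquad\prod_a(1+v_{ia})^{\gamma_i}\equiv(1+\eta_i)^{-\gamma_i}.$$
Now apply~\eqref{eq:local} at each $\xi_i$ in~\eqref{eq:res}. We use~\eqref{eq:G}, in which $G$ does not depend on $X$, and the dual Cauchy identity $\prod_iQ_X(y_i)=\sum_\kappa(-1)^{|\kappa|}\mathsf s_{\kappa'}(X)\mathsf s_\kappa(y)$. The result is
$$F_\kappa=c\,[\eta_1^k\cdots\eta_{p-1}^k]\Big(\prod_i(1+\eta_i)^{-\gamma_i}+O(\tau)\Big)\,\mathsf s_\kappa\big(\xi_1(1+\eta_1),\dots,\xi_{p-1}(1+\eta_{p-1})\big).$$
The exponents of $\mathsf s_\kappa$ are dominated by $\kappa$, so the last factor equals $\xi^\kappa\big(\prod_i(1+\eta_i)^{\kappa_i}+O(\tau)\big)$. Consequently,
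$$F_\kappa=\xi^\kappa\Big(c\prod_i\binom{\kappa_i-\gamma_i}k+O(\tau)\Big).$$
Multiplication by $\tau_i$ lowers an exponent vector in dominance order. Since $F_\kappa$ is a symmetric polynomial, the lemma follows.
\end{proof}

As an illustration, let $k=p=n=2$. Then $\Theta$ is proportional to $\mathsf s_{22}-2\mathsf s_{211}+10\mathsf s_{1111}$, and $K$ to $10-2\mathsf e_1(X)\mathsf e_1(Y)+\mathsf e_2(X)\mathsf e_2(Y)$. Setting $Y=(\xi_1,\xi_1,\xi_1)$ gives the diagonal entries $10,6,3$, which are $\binom{-4}2,\binom{-3}2,\binom{-2}2$.

\subsubsection{A quotient ring}

The evaluation $\theta$ may use more than the $m$ available variables, and some diagonal entries in Lemma~\ref{lem:triangular} may vanish. Both difficulties disappear in a quotient of $\Lambda_{p-1}$ of the right size.

\begin{lemma}\label{lem:ring}
There is a graded quotient ring $\mathcal R$ of $\Lambda_{p-1}$ with $\dim\mathcal R=C(p,n)$, in which
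\begin{enumerate}
\item $\mathsf s_\kappa=0$ unless $\kappa_i\le\min\{n,k(p-i)\}$ for all $1\le i\le p-1$;
\item $\theta(\mathsf e_r)=0$ for all $r>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
To each $\nu\in\{0,\dots,k\}^p$ with sum $n$, we attach the point
$$\xi_i=\nu_{i+1}+\dots+\nu_p+(p-1-i),\qquad1\le i\le p-1 .$$
Its coordinates decrease strictly. They divide the rest of $\{0,\dots,l-1\}$ into intervals of lengths $\nu_p,\dots,\nu_1$. Let $Z$ be the set of these points, and put $\mathcal R\coloneqq\Lambda_{p-1}/\gr Z$. By~\eqref{eq:gr}, $\dim\mathcal R=C(p,n)$.

1.~Write $x^{\underline r}=x(x-1)\cdots(x-r+1)$. The factorial Schur polynomial
$$\det\big(\xi_b^{\,\underline{\kappa_a+p-1-a}}\big)_{a,b=1}^{p-1}\big/\Delta(\xi)$$
has top part $\mathsf s_\kappa$. If $\kappa_i>\min\{n,k(p-i)\}$, then $\xi_i<\kappa_i+p-1-i$ on $Z$. The entries with $a\le i\le b$ therefore vanish. A zero block of size $i\times(p-i)$ forces a determinant of order $p-1$ to vanish.

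2.~We have $(k+1)(p-1)=m+l-k$, so there is nothing to prove if $l\le k$. Otherwise consider
$$\frac{\prod_{a=0}^k\prod_{i=1}^{p-1}(u-a-\xi_i)}{\prod_{j=k}^{l-1}(u-j)} .$$
At a point of $Z$, each set $\{j-k,\dots,j\}$ with $k\le j\le l-1$ contains some $\xi_i$. So the fraction is a polynomial in $u$. In its expansion at $u=\infty$, the coefficient of $u^{m-r}$ thus vanishes on $Z$ for $r>m$. This coefficient is a symmetric polynomial in $\xi$, equal to $(-1)^r\theta(\mathsf e_r)$ up to terms of degree less than $r$.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
By the second item of Lemma~\ref{lem:ring}, the map $\Lambda\to\mathcal R$ induced by $\theta$ factors through $\Lambda_m$. The image of $F$ in $\Lambda_n\otimes\mathcal R$ thus arises from $K\in\Lambda_n\otimes\Lambda_m$ by a linear map on the second factor. The $\mathsf s_{\kappa'}(X)$ with $\kappa_1\le n$ are linearly independent. Hence the rank of $K$ is at least the dimension of the span of the $F_\kappa$ in $\mathcal R$.

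We show by induction in dominance order that this span contains every $\mathsf s_\kappa$. If $\kappa$ violates the condition in the first item of Lemma~\ref{lem:ring}, then $\mathsf s_\kappa=0$ in $\mathcal R$. Otherwise $\kappa_1\le n$ and $\kappa_i-\gamma_i<0$ for all $i$. The binomial coefficients in Lemma~\ref{lem:triangular} are then non-zero, so $\mathsf s_\kappa$ is a combination of $F_\kappa$ and lower Schur polynomials. The span is therefore all of $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}, case 2]
At the cut $l=p+n-1$ we have $R(l,n,d)\le u_1(p,n,d)\le\chi_p(n,d)$. By Proposition~\ref{prop:critical} and~\eqref{eq:total}, both inequalities are equalities for every $d$. In particular, no non-zero vector of $\cA_{p+n-1}(n,d)$ is orthogonal to $\cB_{p+m-1}(m,d)$. Moreover, $p\ge1$ and $n\le kp$ were arbitrary, and $\chi_L(n,d)=0$ for $n>kL$. Hence
\begin{equation}\label{eq:u1}
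u_1(L,n,d)=\chi_L(n,d)\qquad\text{for all }L,n,d .
\end{equation}

For a general cut, we may assume by symmetry that $L_A\le p\le L_B$. Then $\cA_{l_A}(n,d)\subseteq\cA_{p+n-1}(n,d)$ and $\cB_{l_B}(m,d)\supseteq\cB_{p+m-1}(m,d)$. It follows that $R(l,n,d)=\dim\cA_{l_A}(n,d)=\chi_{L_A}(n,d)$, which is equality in~\eqref{eq:main}.
\end{proof}

\subsection{Proof of the exact counting for Laughlin states with a short side}\label{sec:pole}

\begin{proof}[Proof of Theorem~\ref{thm:exact}, case 3]
Let $k=1$, $q=M+2$ and $b=\lceil q/2\rceil$. By symmetry we may assume $l_A\le N-1$. We work over $\mathbb R$ and start from
$$(w_1\cdots w_m)^{N_\phi}\,\Psi(x,1/w)=\pm\Delta(x)^q\Delta(w)^q\exp\Big(-q\sum_{r\ge1}\frac{\mathsf p_r(x)\mathsf p_r(w)}r\Big).$$
Let $I_A$ be the kernel of $f\mapsto\Pi_{l_A}(\Delta(x)^qf(x))$ on $\Lambda$, and define $I_B$ in the same way. Both are graded ideals. Then $R(l,n,d)$ is the rank of the part of bidegree $(d,d)$ of the exponential in $\Lambda/I_A\otimes\Lambda/I_B$.

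Lemma~\ref{lem:kernel}, with $q$ in place of $M$, shows that $I_B$ is spanned by the $P_\kappa^{(1/b)}$ for which $\kappa$ has more than $m$ parts or $\kappa_1>h$, where
$$h\coloneqq l_B-1-b(m-1)=(q-b)(N-1)-l_A+bn\ \ge\ bn .$$
By~\cite[VI.10]{Mac}, the automorphism $\mathsf p_r\mapsto(-1)^{r-1}b\,\mathsf p_r$ sends $P^{(b)}_{\kappa'}$ to a non-zero multiple of $P_\kappa^{(1/b)}$. It sends $\mathsf e_r$ to $\mathsf g_r\coloneqq[u^r]\prod_i(1-x_iu)^{-b}$. Hence $I_B$ lies in the ideal generated by the $\mathsf e_r$ with $r>m$ and the $\mathsf g_r$ with $r>h$.

The automorphism $\sigma:\mathsf p_r\mapsto-\mathsf p_r$ maps these generators into $I_A$. Indeed, $\sigma(\mathsf g_r)=[u^r]\prod_i(1-x_iu)^b$ vanishes in $n$ variables for $r>bn$. Also $\sigma(\mathsf e_r)=\pm\mathsf h_r$, and for $r>m$ every monomial of $\Delta(x)\mathsf h_r(x)$ has an exponent $r+n-1\ge N>l_A$.

So $\sigma$ induces a map $\Lambda/I_B\to\Lambda/I_A$. Applied to the second factor, it turns the exponential into $\exp(q\sum_r\mathsf p_r\otimes\mathsf p_r/r)$. This tensor is diagonal in the power sum basis, with positive entries. Its image in $\Lambda/I_A\otimes\Lambda/I_A$ hence has full rank in each degree. By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:key}, this rank is $\chi_{L_A}(n,d)$. Thus $R(l,n,d)\ge\chi_{L_A}(n,d)$, which gives equality in~\eqref{eq:main}.
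\end{proof}

\subsection{Proof of the Li--Haldane counting}\label{sec:LH}

\begin{lemma}\label{lem:equal}
For all $k$ and $M$, and all $d\le\min\{\lfloor n/k\rfloor,\lfloor m/k\rfloor\}$, we have $\cA_\infty(n,d)=\cB_\infty(m,d)$. This space has dimension $\chi(n,d)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:pairing} and~\ref{lem:window}, both spaces have dimension $\chi(n,d)=\chi(m,d)$.

First let $M=0$. By Lemma~\ref{lem:nested}, both spaces contain $\cB_p(m,d)$, which has dimension $\chi_p(m,d)$. Since $p-\lceil m/k\rceil=\lfloor n/k\rfloor$, Lemma~\ref{lem:window} gives $\chi_p(m,d)=\chi(m,d)$. So the three spaces coincide.

For general $M$, we use the operator
$$\mathcal U\coloneqq\exp\Big(\frac{\sqrt M}2\sum_{r\ge1}\frac1r\,J_r\otimes a_r^*\Big),$$
whose series terminates on every vector of the virtual space. We have $J_r\mathcal X(x)=2\mathsf p_r(x)\mathcal X(x)$ and $J_r\mathcal Y(w)=-2\mathsf p_r(w)\mathcal Y(w)$. The right sides of~\eqref{eq:left} and~\eqref{eq:right} are therefore
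$$\Delta(x)^M\,\mathcal U\big(\mathcal X(x)\otimes|n\rangle\big)\qquad\text{and}\qquad\pm\Delta(w)^M\,\mathcal U\big(\mathcal Y(w)\otimes|n\rangle\big).$$
Multiplying a vector-valued polynomial by $\Delta^M$ does not change which linear functionals annihilate it, and so does not change the span of its coefficients. The two spaces for general $M$ are thus the images under the same map $\mathcal U$ of the two spaces for $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LH}]
We first check that $\dim\cA_{l_A}(n,d)=\chi(n,d)$. If $M\le2$ or $k=1$, this dimension equals $\chi_{L_A}(n,d)$, by Lemma~\ref{lem:kernel}, Proposition~\ref{prop:key} and~\eqref{eq:u1}. In the other cases it equals $\dim\cF_n(d)$, by the additional assumption and the second item of Proposition~\ref{prop:key}. By Lemma~\ref{lem:window}, both numbers equal $\chi(n,d)$.

It follows that $\cA_{l_A}(n,d)=\cA_\infty(n,d)$, and in the same way $\cB_{l_B}(m,d)=\cB_\infty(m,d)$. By Lemmas~\ref{lem:pairing} and~\ref{lem:equal}, $R(l,n,d)$ is the rank of a positive definite scalar product on a space of dimension $\chi(n,d)$. This proves the equality. The strict inequality at $d_*+1$ follows from~\eqref{eq:main} and Lemma~\ref{lem:window}.
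\end{proof}

\end{document}
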